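\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\gev}{\,{\rm GeV}}
\newcommand{\tev}{\,{\rm TeV}}
\newcommand{\sv}{\langle\sigma v\rangle}
\newcommand{\lrf}[2]{\left(\frac{#1}{#2}\right)}

\title{\bf Dark Matter from the Wakes of Cosmic String Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cusps on loops of gauge cosmic string emit highly boosted heavy particles and have been proposed as a source of WIMP dark matter. The fraction $\epsilon_{cusp}$ of their energy that becomes dark matter has so far been a free parameter. We compute it. The jets from a cusp are energetic enough to drive a shock through the primordial plasma, and WIMPs are created thermally behind it. We show that the wake of a lightlike source in an ideal radiation fluid is exactly equivalent to a non-relativistic blast wave in two dimensions, and we obtain the WIMP yield analytically. The yield per unit energy grows with the boost. We estimate that it exceeds that of the usual linear thermalization cascade by two to three orders of magnitude, although it is only of order $10^{-7}$ for a $100\gev$ WIMP. Including re-annihilation, we then bound the relic density from a scaling network of large loops for all tensions at once. For benchmark inputs, cusps add at most $0.3\%$ of the observed density for a $100\gev$ WIMP with $s$-wave annihilation. To supply half of the dark matter they need a WIMP heavier than about $4\tev$, and they are most effective at a symmetry breaking scale of a few times $10^{13}\gev$.
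\end{abstract}

\newpage

\section{Introduction}

A $U(1)$ gauge symmetry that breaks in the early universe at a scale $\eta$ leaves behind cosmic strings, with tension $\mu\simeq\eta^2$ and width $w\simeq\eta^{-1}$~\cite{VS}. The network keeps pace with the expansion by shedding closed loops. These shrink by emitting gravitational waves and by forming \emph{cusps}, where a short piece of string overlaps itself and annihilates. A cusp on a loop of length $\ell$ releases an energy
\begin{equation}
E\simeq\mu\sqrt{w\ell}=\eta^{3/2}\ell^{1/2}
\label{Ecusp}
\end{equation}
in a few quanta of mass $\eta$, each with boost $\gamma\simeq\sqrt{\ell/w}$~\cite{BPO}. Perturbative emission from cusps scales in the same way~\cite{PR}.

Some of this energy can become dark matter~(DM). Cui and Morrissey~\cite{CM} computed the resulting density of a weakly interacting massive particle~(WIMP) with mass $m\simeq100\gev$. They found that it can reach the observed value, $\Omega_{DM}h^2=0.120$~\cite{Planck}, for $\eta\gtrsim10^{10}\gev$. Their result is proportional to the fraction $\epsilon_{cusp}$ of the cusp energy that ends up as WIMP rest mass, which they set to one. They also noted that it could be as small as $1/\gamma$, which is about $10^{-10}$, and that inelastic collisions with the plasma could raise it again. Whether ordinary strings can make the dark matter depends on where in this range the true value lies.

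Our aim is to determine $\epsilon_{cusp}$. At the time of WIMP freeze-out, Eq.~\eqref{Ecusp} gives $E\sim10^{23}\gev$ at the most productive tensions. A jet of this energy loses $\lambda\sim10^{12}\gev^2$ per unit length to the plasma. This is far too much to be a small perturbation. The jet drives a shock, and the plasma behind the shock is briefly hot enough to create WIMPs even when the ambient temperature $T$ is well below $m$.

We solve for this flow and find
\begin{equation}
\epsilon_{cusp}=0.385\,\frac{g_\chi^2\,g_0^{1/2}}{g^2}\;
\sigma_w\,m\sqrt{\lambda}\,\lrf{T}{m}^2 .
\label{introeps}
\end{equation}
Here $g_\chi$ counts WIMP states, $g_0$ and $g$ count light states outside and inside the wake, and $\sigma_w$ is a specified average of the WIMP annihilation cross-section. For very large $\sigma_w m\sqrt\lambda$ the yield saturates below a ceiling that we also compute.

Since the same interactions create and destroy the WIMPs, their overall strength drops out of the largest attainable relic density. The string tension can be eliminated as well, because loops of high tension lose their energy mainly to gravity. The resulting bound, Eq.~\eqref{swave}, closes the window $\eta\gtrsim10^{10}\gev$ for a typical $100\gev$ WIMP and moves the mechanism to masses of several TeV.

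Section~\ref{formula} derives the wake and its dark matter yield within ideal hydrodynamics. Section~\ref{jets} estimates $\lambda$ for cusp jets and checks that hydrodynamics applies. That section consists of physical estimates, and our cosmological conclusions are conditional on them. Section~\ref{scaling} derives the relic density from a scaling network, and Section~\ref{conclusion} concludes.

We finish this introduction by placing our work among earlier studies. Dark matter from collapsing loops was first considered in Ref.~\cite{JZB}, and strings that emit light quanta were studied in Refs.~\cite{CMMW,KMN}. Hindmarsh, Kirk and West~\cite{HKW} (see also Ref.~\cite{HKNW}) showed that re-annihilation matters and solved the Boltzmann equation with a power-law source. We use their solution. They treated the WIMP multiplicity as an input and set aside the case of very heavy emitted quanta, which is the case treated here. The loop distribution with cusp losses was obtained in Ref.~\cite{ASV}.

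WIMP production by energetic particles in a plasma is normally computed from a linear cascade in an undisturbed medium~\cite{AD,HKMY,DN,MY,Y26}. This also gives a factor $(T/m)^2$, with a coefficient independent of the primary energy. The idea that jets overheat the plasma along their tracks is due to Asaka, Grigoriev, Kuzmin and Shaposhnikov~\cite{AGKS}. They applied it to baryogenesis, modeling the track as a static cylinder that cools by diffusion. Dark matter from spherical fireballs was studied in Ref.~\cite{FKK}, and shocks from exploding black holes in Ref.~\cite{VTKK}. The light-cone reduction of a relativistic fluid~\cite{RRST}, the Sedov solution~\cite{Sedov}, and the blast wave analogy for non-relativistic hypersonic bodies~\cite{Lin} are also known. To our knowledge, the exact wake of a lightlike source, the yield that follows from it, and the tension-independent bound on the relic density are new.

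\section{A Formula for Dark Matter from a Jet Wake\label{formula}}

Consider a source that moves along the $z$ axis at the speed of light and gives the plasma equal energy and momentum $\lambda$ per unit length. We treat the plasma as an ideal fluid with energy density $e$, pressure $P$ and four-velocity $U^\mu$. In signature $(-,+,+,+)$,
\begin{equation}
\partial_\mu\left[(e+P)U^\mu U^\nu+Pg^{\mu\nu}\right]
=\lambda\,(1,0,0,1)^\nu\,\delta^2({\bf r})\,\delta(t-z),
\label{hydro}
\end{equation}
where ${\bf r}$ is the transverse position. We denote the local temperature by $\Theta$ and take
\begin{equation}
P=\frac e3=\kappa\,\Theta^4,\qquad \kappa=\frac{\pi^2g}{90}.
\end{equation}
The undisturbed plasma is at rest, with pressure $P_0=\kappa_0T^4$ and $\kappa_0=\pi^2g_0/90$.

\subsection{The Flow Behind a Lightlike Source}

The source depends on $t$ and $z$ only through $u=t-z$, and so does the steady flow it drives. Let $U^\pm=U^t\pm U^z$, so that $U^+U^-=1+{\bf U}_\perp^2$. Define
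\begin{equation}
\varrho=(e+P)(U^-)^2,\qquad {\bf v}=\frac{{\bf U}_\perp}{U^-},\qquad
{\cal E}=\frac12\varrho v^2+\frac{e-P}{2}.
\label{dict}
\end{equation}
For any current, $\partial_\mu j^\mu=\partial_uj^-+\nabla\cdot{\bf j}_\perp$. Since $g^{--}=0$ and $g^{-+}=-2$, the components of the stress tensor are
\begin{gather}
T^{--}=\varrho,\qquad T^{-i}=\varrho v^i,\qquad T^{ij}=\varrho v^iv^j+P\delta^{ij},\nonumber\\
T^{-+}=2{\cal E},\qquad T^{i+}=2({\cal E}+P)v^i .
\end{gather}
The $-$, $i$ and $+$ components of Eq.~\eqref{hydro} are therefore
\begin{align}
\partial_u\varrho+\nabla\cdot(\varrho{\bf v})&=0,\nonumber\\
\partial_u(\varrho v^i)+\partial_j(\varrho v^iv^j+P\delta^{ij})&=0,\label{euler}\\
\partial_u{\cal E}+\nabla\cdot[({\cal E}+P){\bf v}]&=\lambda\,\delta^2({\bf r})\,\delta(u).\nonumber
\end{align}
These are the non-relativistic Euler equations in a plane, with $u$ playing the role of time. The internal energy density is $(e-P)/2=P$, so the adiabatic index is $2$. The source is a point explosion of energy $\lambda$ in a gas of density $\varrho_0=4P_0$. We have made no expansion in velocity or amplitude. Because the conservation laws themselves agree, the equivalence also holds across shocks.

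WIMPs are made where $\Theta\sim m/2$, while $T\lesssim m/20$. There $P_0/P\lesssim10^{-4}$, and we can use the strong shock limit. Dimensional analysis then gives a shock radius $R\propto u^{1/2}$. The jump conditions fix the values just behind the shock,
\begin{equation}
\varrho_1=3\varrho_0,\qquad v_1=\frac{R}{3u},\qquad P_1=\frac{\varrho_0R^2}{6u^2}.
\label{jump}
\end{equation}
Several exponents in the general Sedov solution are singular at adiabatic index $2$, so we derive this case directly. Write
\begin{equation}
\xi=\frac rR,\qquad \varrho=\varrho_0D(\xi),\qquad P=P_1f(\xi),\qquad v=\frac{r}{2u}W(\xi).
\end{equation}
Let ${\cal M}(\xi)=\int_0^{\xi^2}D\,d\xi^2$ be the fraction of the swept-up ``mass'' inside $\xi$, and let $y=\varrho v^2/2P$. At the shock, $\xi=f={\cal M}=y=1$.

There are three first integrals.
\begin{itemize}
\item The energy inside a fixed $\xi$ is constant, so $v({\cal E}+P)=(r/2u){\cal E}$.
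\item The mass inside a fixed $\xi$ grows in proportion to $u$, and this growth must equal the inflow.
\item Each fluid element conserves $P/\varrho^2$ after it is shocked. The element now at $\xi$ was shocked at time ${\cal M}u$, when the shock pressure was $P_1/{\cal M}$.
\end{itemize}
In the same order, these give
\begin{equation}
W=\frac{1+y}{2+y},\qquad {\cal M}=\xi^2D\,(1-W),\qquad f=\frac{D^2}{9{\cal M}} .
\label{integrals}
\end{equation}
The momentum equation follows from these three conservation laws wherever $v\neq0$. The definition of $y$ reads $y=3D\xi^2W^2/4f$. Eliminating $D$, $W$ and $f$, we obtain
\begin{equation}
\xi^2=\frac{2}{3\sqrt3}\,\frac{y^{1/2}(2+y)^{3/2}}{1+y},\qquad 0<y\le1 .
\end{equation}
The relation $d{\cal M}=D\,d\xi^2$ now becomes
\begin{equation}
d\ln{\cal M}=(2+y)\,d\ln\xi^2=\left(1+\frac1y-\frac1{1+y}\right)dy .
\end{equation}
Integrating inward from the shock completes the solution:
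\begin{equation}
{\cal M}=\frac{2y}{1+y}\,e^{y-1},\qquad
f=\frac32\,\frac{1+y}{2+y}\,e^{y-1},\qquad
D=3\sqrt{\frac{3y}{2+y}}\;e^{y-1}.
\label{profile}
\end{equation}

We will need two moments of this profile,
\begin{align}
I&=\int f\,(1+y)\,d\xi^2=\frac1{\sqrt3}\int_0^1dy\,
\frac{(1+y+y^2)\,e^{y-1}}{y^{1/2}(2+y)^{1/2}}\simeq0.672,\\
J&=\int f^2\,d\xi^2=\frac{\sqrt3}{2}\int_0^1dy\,
\frac{(1+y+y^2)\,e^{2y-2}}{y^{1/2}(2+y)^{3/2}}\simeq0.254 .
\end{align}
Both values can be checked with Simpson's rule in the variable $\sqrt y$. Since ${\cal E}=P(1+y)$, the condition that the total energy be $\lambda$ combines with Eq.~\eqref{jump} to give
\begin{equation}
\pi R^2=\frac{\lambda}{IP_1},\qquad P_1=\frac bu,\qquad
b=\sqrt{\frac{\lambda\varrho_0}{6\pi I}} .
\label{norm}
\end{equation}

\subsection{The Dark Matter Yield}

A plasma at temperature $\Theta$ creates WIMPs at the rate $\sv n_{eq}^2$ per unit four-volume, where
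\begin{equation}
n_{eq}=\frac{g_\chi m^2\Theta}{2\pi^2}\,K_2(m/\Theta).
\end{equation}
We use Maxwell--Boltzmann statistics. Any coannihilating states are included in $g_\chi$ and in the effective cross-section $\sv$.

The rate is a Lorentz scalar and depends only on $P$. The number of WIMPs created per unit length of track is its integral over $du\,d^2r$. At fixed $\xi$, Eq.~\eqref{norm} lets us trade $u$ for $P=bf/u$, so that
\begin{equation}
\frac{dN}{dz}=\frac{\lambda}{Ib}\int d\xi^2\int du\,u\,\sv n_{eq}^2
=\frac{J}{I\sqrt{6\pi I}}\;\lambda^{3/2}\varrho_0^{1/2}
\int_0^\infty\frac{dP}{P^3}\,\sv n_{eq}^2 .
\label{general}
\end{equation}
This holds for any process whose rate is set by the local temperature, and it does not depend on how the products move afterwards. The integral is cut off exponentially at low $\Theta$. It converges at high $\Theta$ for renormalizable interactions, whose rate grows as $\Theta^4$.

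Using $\int_0^\infty dx\,x^5K_2^2(x)=32/5$, we define the wake-averaged cross-section
\begin{equation}
\sigma_w=\frac5{32}\int_0^\infty dx\,x^5K_2^2(x)\,\sv_{\Theta=m/x}.
\label{sigw}
\end{equation}
The mean value of $x$ with this weight is $1.8$, which confirms that production occurs near $\Theta=m/2$. The last integral in Eq.~\eqref{general} equals $32g_\chi^2\sigma_w/(5\pi^4\kappa^2m^2)$. The fraction of the deposited energy converted to WIMP rest mass, $\epsilon=(m/\lambda)\,dN/dz$, is then
\begin{equation}
\boxed{\;\epsilon=K\,\sigma_w\,m\sqrt\lambda\,\lrf Tm^2,\qquad
K=\frac{64J}{5\pi^4I\sqrt{6\pi I}}\,\frac{g_\chi^2\kappa_0^{1/2}}{\kappa^2}
\simeq0.385\,\frac{g_\chi^2g_0^{1/2}}{g^2}.\;}
\label{master1}
\end{equation}

Eq.~\eqref{master1} ignores annihilation inside the wake, so it is always an upper bound on the net yield. To see when it is attained, suppose the WIMPs move with the fluid. Follow an element shocked at $u_1$, and let $Y=n/s$ be its ratio of new WIMPs to entropy. Along its path $\varrho\propto P^{1/2}$. Eq.~\eqref{dict} then gives $U^-\propto P^{-1/4}$ and $s/U^-\propto P$. Proper time advances by $du/U^-$, so the Boltzmann equation is
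\begin{equation}
\frac{dY}{d\ln u}=\sv\,s_1\tau_1\,f\,\left(Y_{eq}^2-Y^2\right),\qquad
\tau_1=\frac{u_1}{U_1^-}=\frac{\sqrt2}{3}R(u_1),
\label{element}
\end{equation}
with $Y(u_1)=0$.

Let $Y_F$ be the final value obtained when the $Y^2$ term is dropped. Since $Y\le Y_F$, the fraction lost to annihilation is at most $Y_F\int\sv s_1\tau_1f\,d\ln u$. The wake lasts for at most $\ln(P_1/P_0)$ $e$-folds of $u$. The fractional loss is therefore of order $\theta^2\ln(P_1/P_0)$, where
\begin{equation}
\theta=\sv\,n_{eq}\tau_1\big|_{\Theta_1=m/2}\simeq2.5\times10^{-3}\,g_\chi\sv\,m\sqrt\lambda
\label{theta}
\end{equation}
for $g=100$. Thus Eq.~\eqref{master1} gives the actual yield when $\theta\ll1$.

For large $\theta$ the yield saturates. The pressure of an element is $P_1(u_1){\cal M}f$ with ${\cal M}=u_1/u$, and by Eq.~\eqref{profile} this decreases with $u$. Hence $Y_{eq}$ decreases too, and Eq.~\eqref{element} implies $Y\le Y_{eq}(\Theta_1)$ for any cross-section. The elements that initially occupied an area $d(\pi R^2)$ carry an entropy $s_1U_1^-\,d(\pi R^2)/3$ per unit length, where $U_1^-=\sqrt{3\varrho_0/4P_1}$. It follows that
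\begin{equation}
\frac{dN}{dz}\le\frac\lambda I\sqrt{\frac{\varrho_0}{12}}\int_0^\infty\frac{dP}{P^{5/2}}\,n_{eq}.
\end{equation}
With $\int_0^\infty dx\,x^4K_2(x)=15\pi/2$, this becomes
\begin{equation}
\boxed{\;\epsilon\le\frac{15\,g_\chi\kappa_0^{1/2}}{\sqrt3\,\pi I\,\kappa^{3/2}}\lrf Tm^2
\simeq37.4\,\frac{g_\chi g_0^{1/2}}{g^{3/2}}\lrf Tm^2 .\;}
\label{master2}
\end{equation}
This ceiling depends on neither $\lambda$ nor the WIMP couplings. Eqs.~\eqref{master1} and~\eqref{master2} are the central formulas of this paper.

\section{Dark Matter Production by Cusp Jets\label{jets}}

We now apply these formulas to cusps. We assume that the heavy quanta decay promptly to standard model particles, whose energy passes into a QCD cascade. From here on we use the benchmark values $g_0=86$ and $g=100$, for which $K=3.57\times10^{-4}g_\chi^2$.

\subsection{Energy Deposition}

A parton of energy $p$ splits in the plasma over a distance $z_p=\bar\alpha^{-1}\sqrt{p/\hat q}$. Here $\bar\alpha=3\alpha_s/\pi$, and $\hat q$ is the squared transverse momentum acquired per unit length. In the solvable gluon cascade of Ref.~\cite{BIM}, the mean energy left in hard partons after a distance $z$, and their spectrum for $p\ll E$, are
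\begin{equation}
E(z)=E\,e^{-\pi z^2/z_E^2},\qquad
p\frac{dN}{dp}=\frac{z}{z_E}\sqrt{\frac Ep}\;e^{-\pi z^2/z_E^2}.
\label{bim}
\end{equation}
The local deposition rate is $\lambda(z)=-dE/dz$. Since $dN/dz\propto\lambda^{3/2}$, the effective value for a whole track is
\begin{equation}
\left(\frac1E\int dz\,\lambda^{3/2}\right)^2=1.06\,\bar\alpha\sqrt{\hat qE}.
\end{equation}
We therefore write
\begin{equation}
\lambda=c_\lambda\,T^{3/2}E^{1/2},
\label{lambda}
\end{equation}
and identify $\epsilon_{cusp}$ with Eq.~\eqref{master1} at this value of $\lambda$. Note that $\epsilon_{cusp}\propto E^{1/4}$ increases with the boost.

Taking $\bar\alpha\simeq0.05$ and $\hat q\simeq10\,T^3$, with the energy divided between two jets, gives our benchmark $c_\lambda\simeq0.1$. This is the least certain input. Dividing the energy among $n$ jets multiplies $\lambda$ by $n^{-1/2}$ if their wakes are separate and by $n^{1/2}$ if they coincide. Radiative corrections increase $\hat q$~\cite{LMW} and may be large at these energies. We keep $c_\lambda$ explicit, and it will enter the relic density bound only through its fourth root.

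\subsection{Validity of the Wake Description}

Three conditions are needed for Section~\ref{formula} to apply.

First, $\lambda$ must vary slowly. The shocked fluid has a Lorentz factor of order $(\Theta/T)^2$, so the wake develops over a length $R\,(\Theta/T)^2$. For the cases in Table~\ref{tab} this is at most $10^4\gev^{-1}$. The stopping length $E/\lambda$ is $10^9$--$10^{12}\gev^{-1}$, which is much longer, but still far shorter than the Hubble length.

Second, the source must be small compared with the wake. Partons of energy $p$ are deflected through a squared angle $\hat qz_p/p^2$ before they split. They lag behind the front by $u\sim\hat qz_p^2/p^2$ and spread over an area $r^2\sim uz_p$. Eliminating $p$, the cascade at lag $u$ has radius
\begin{equation}
r^4\sim\frac{u}{\bar\alpha^4\hat q}.
\end{equation}
The shock radius grows faster, $R^4\sim\lambda u^2/\varrho_0$. It overtakes the cascade at a temperature $\Theta_{nl}$ given by
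\begin{equation}
\kappa\,\Theta_{nl}^4\sim\bar\alpha^4\,\hat q\,\lambda^{3/2}\varrho_0^{-1/2}.
\end{equation}
From then on the medium cannot be treated as undisturbed, and the source becomes effectively pointlike. We need $\Theta_{nl}\gg m/2$.

Third, the wake must be larger than a mean free path. This is of order $(10$--$100)/\Theta$ for quarks and gluons, and up to $10^3/\Theta$ for particles with only electroweak charges~\cite{AMY}.

\begin{table}[t]
\centering
\begin{tabular}{ccccccc}
\hline
$m$ & $T$ & $\eta$ & $E$ & $\lambda$ & $\Theta_{nl}$ & $R\Theta$ at $\Theta=m/2$\\
\hline
$100$ & $4$ & $2.5\times10^{13}$ & $4\times10^{23}$ & $5\times10^{11}$ & $10^3$ & $3000$\\
$4000$ & $100$ & $6\times10^{13}$ & $1.5\times10^{23}$ & $4\times10^{13}$ & $10^4$ & $600$\\
\hline
\end{tabular}
\caption{Estimated scales, in GeV units, at the most productive tension given by Eq.~\eqref{etastar}.}
\label{tab}
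\end{table}

Table~\ref{tab} shows that the conditions hold comfortably at $m=100\gev$. At $4\tev$ they hold for the colored particles, which carry most of the pressure, and are marginal for the rest. We expect an uncertainty of order unity in $\epsilon_{cusp}$ there.

\subsection{Comparison with Other Channels}

For the first line of Table~\ref{tab}, with $g_\chi=2$ and a thermal cross-section $\sigma_w=2\times10^{-9}\gev^{-2}$, we find $\theta\simeq7\times10^{-4}$ and
\begin{equation}
\epsilon_{cusp}\simeq3\times10^{-7}.
\end{equation}
Direct decays cannot compete with this. A quantum of mass $\eta$ yields at most $\eta/m$ WIMPs, which gives $\epsilon\le\eta/E\sim10^{-10}$.

We can also estimate the yield of the linear cascade~\cite{HKMY} in our normalization. Suppose energy is injected at a rate $Q$ per unit volume, and the hard partons are shared equally among $g$ states. Integrating Eq.~\eqref{bim} over $z$ gives their occupation number,
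\begin{equation}
\frac{\pi Q}{g\bar\alpha\sqrt{\hat q}}\;p^{-7/2}
=\frac{\pi Q}{g\bar\alpha\sqrt{\hat q}\;\Gamma(7/2)}\int_0^\infty d\nu\,\nu^{5/2}e^{-\nu p}.
\end{equation}
Collisions between massless gases at temperatures $1/\nu$ and $T$ occur at the thermal rate for $\Theta=\sqrt{T/\nu}$, as one sees by rescaling the two momenta inversely. Either incoming particle can be the hard one. For constant $\sv$, using $\int_0^\infty dx\,x^4K_2^2=6.07$, we get
\begin{equation}
\epsilon_{lin}=\frac{4\pi\,m\,T^{7/2}}{g\bar\alpha\sqrt{\hat q}\;\Gamma(7/2)}
\int\frac{d\Theta}{\Theta^8}\,\sv n_{eq}^2
\simeq4\times10^{-3}\,g_\chi^2\,\sv\,T^2 .
\end{equation}
The wake yield is larger by about $0.1\sqrt\lambda/m$. This factor is roughly $700$ and $150$ for the two lines of Table~\ref{tab}. The stage before the shock forms is only a part of the linear cascade, so we neglect it.

\section{Dark Matter Production from a Scaling Network\label{scaling}}

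\subsection{The Source for Arbitrary Tension}

We use the loop model of Ref.~\cite{CM}, with $\mu=\eta^2$ and $w=1/\eta$. Loops are born at time $t_i$ with length $\ell_i=\alpha t_i$, at a rate $(\zeta/\alpha)t_i^{-4}$ per unit volume. In the radiation era their number density at a later time $t$ is
\begin{equation}
dn_{loop}=A\,t^{-3/2}\,\ell_i^{-5/2}\,d\ell_i,\qquad A=\zeta\sqrt\alpha .
\end{equation}
We consider large loops, $\alpha\simeq0.1$, which gave the most dark matter in Ref.~\cite{CM}. Nambu--Goto simulations find $A=0.18$~\cite{BOS}, while the parameters of Ref.~\cite{CM} correspond to $A=3.2$. A loop shrinks according to
\begin{equation}
\frac{d\ell}{dt}=-\Gamma_gG\mu-p_c\sqrt{\frac w\ell},
\label{shrink}
\end{equation}
where $\Gamma_g=50$ and $p_c\simeq1$ measures the number of cusps per oscillation.

Let $L(t)$ be the length of a loop whose remaining lifetime is $t$. Set $\ell_==w(p_c/\Gamma_gG\mu)^2$ and $L=\ell_=\phi^2$. Then Eq.~\eqref{shrink} integrates to
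\begin{equation}
t=\frac{p_c^2M^6}{\Gamma_g^3\,\eta^7}\,\Phi(\phi),\qquad
\Phi(\phi)=\phi^2-2\phi+2\ln(1+\phi),
\label{life}
\end{equation}
where $M=G^{-1/2}=1.22\times10^{19}\gev$. Since $L\ll\alpha t$, the loops that matter were born at $t_i\ll t$. A loop with present length $\ell=L(t')$ therefore had initial length $\ell_i=L(t'+t)$.

By Eq.~\eqref{shrink}, $L$ is a concave function of time and $L^{3/2}$ is convex. Both vanish at zero, so the first is subadditive and the second is superadditive. With $L=L(t)$, this gives
\begin{equation}
\ell_i-L\;\le\;\ell\;\le\;\left(\ell_i^{3/2}-L^{3/2}\right)^{2/3}.
\label{sandwich}
\end{equation}
We need the cusp power per unit volume, weighted by $E^k$:
\begin{equation}
Q_k=\int_{\ell_i>L}dn_{loop}\;\mu\,p_c\sqrt{\frac w\ell}\;E^k
=c_k\,A\,p_c\,t^{-3/2}\,\eta^{3(1+k)/2}\,L^{-2+k/2}.
\label{Qk}
\end{equation}
Inserting the two sides of Eq.~\eqref{sandwich} bounds the coefficients by beta functions,
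\begin{equation}
0.74\simeq\tfrac23B(\tfrac34,\tfrac54)\le c_{1/4}\le B(\tfrac58,\tfrac{15}8)\simeq1.03,
\qquad c_0\le B(\tfrac12,2)=\tfrac43 .
\label{ck}
\end{equation}
These bounds hold whichever loss term dominates Eq.~\eqref{shrink}.

The wake yield involves $Q_{1/4}$, which is proportional to $(\eta/L)^{15/8}$. Eliminating $\eta$ with Eq.~\eqref{life}, we find
\begin{equation}
\frac L\eta=p_c^{2/7}\,\Gamma_g^{4/7}\,M^{-8/7}\,t^{6/7}\;\frac{\phi^2}{\Phi^{6/7}} .
\end{equation}
The logarithmic slope of $\Phi$ falls from $3$ to $2$ as $\phi$ increases. The last factor is smallest where this slope equals $7/3$. That occurs at $\phi\simeq3.08$, where $\Phi\simeq6.14$ and $\phi^2/\Phi^{6/7}\simeq2.00$. With $t=0.0325\,M/T^2$, it follows that for every $\eta$
\begin{equation}
Q_{1/4}\le179\,A\,p_c^{13/28}\,T^{87/14}M^{-27/28}.
\label{Qmax}
\end{equation}
The minimum of $L/\eta$ lies at
\begin{equation}
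\eta_*\simeq3.3\times10^{13}\gev\;p_c^{2/7}\lrf{T}{10\gev}^{2/7}.
\label{etastar}
\end{equation}
Friction does not affect the relevant loops at this scale~\cite{CM}.

The minimum is broad. The factor $\phi^2/\Phi^{6/7}$ stays within about $2\%$ of it for $2\le\phi\le5$, which spans a factor of eight in time. A single network with $\eta\simeq\eta_*$ therefore reaches roughly $70\%$ or more of the bound in Eq.~\eqref{Qmax} throughout that period.

\subsection{Dark Matter with Re-Annihilation}

WIMPs typically leave a wake with Lorentz factors of order $10^2$. Elastic scattering slows them in much less than a Hubble time, and we assume kinetic equilibrium as in Ref.~\cite{HKW}. By Eqs.~\eqref{master1} and~\eqref{lambda}, they are injected at a rate $\sigma_wn_s^2$ per unit volume, where
\begin{equation}
n_s^2=K\,c_\lambda^{1/2}\,\frac{T^{11/4}}{m^2}\,Q_{1/4}.
\end{equation}
From now on $Y$ denotes the cosmic average of $n/s$, and $x=m/T$. The Boltzmann equation is
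\begin{equation}
\frac{dY}{dx}=-\frac{\sv s}{Hx}\left(Y^2-Y_{eq}^2-\beta\,Y_s^2\right),\qquad
Y_s=\frac{n_s}{s},\qquad \beta=\frac{\sigma_w}{\sv}.
\label{boltz}
\end{equation}
The strings thus add a power-law tail to the equilibrium abundance. The size of the tail does not depend on the overall strength of the WIMP interactions. Their energy dependence enters through $\beta$, which equals $1$ for a constant cross-section and is of order $10$ for $p$-wave annihilation.

We now insert Eq.~\eqref{Qmax} and $s=37.7\,T^3$. The observed abundance is $mY_{DM}=4.37\times10^{-10}\gev$, so
\begin{equation}
Y_s\le\bar Y_s\equiv1.09\;{\cal C}\lrf{T}{40\gev}^{83/56}Y_{DM},
\label{floor}
\end{equation}
where
\begin{equation}
{\cal C}=\frac{g_\chi}{2}\lrf{A}{0.18}^{1/2}\lrf{c_\lambda}{0.1}^{1/4}p_c^{13/56}.
\end{equation}
Solutions of Eq.~\eqref{boltz} increase with the source. Replacing $Y_s$ by $\bar Y_s$ therefore bounds the relic density for all tensions.

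Our first bound needs no approximation to the freeze-out dynamics. Let $Y_{th}(x)\ge Y_{eq}(x)$ be the solution without strings, and let $\delta=Y-Y_{th}$. Then
\begin{equation}
\frac{d\delta}{dx}=-\frac{\sv s}{Hx}\left(\delta^2+2Y_{th}\delta-\beta Y_s^2\right).
\label{delta}
\end{equation}
We start from $\delta=0$ at $x=10$, when the WIMPs are still in equilibrium. The right side is negative whenever $\delta$ exceeds the smaller of $\sqrt\beta\,\bar Y_s$ and $\beta\bar Y_s^2/2Y_{eq}$. For both $s$-wave and $p$-wave annihilation, the first of these falls with $x$ and the second rises. They cross at the point $x_1$ where $2Y_{eq}=\sqrt\beta\,\bar Y_s$, and $\delta$ can never exceed their common value there. The density added by strings therefore obeys
\begin{equation}
\frac{\Delta\Omega}{\Omega_{DM}}\le0.027\,\sqrt{\beta(x_1)}\;{\cal C}
\left(\frac{m}{100\gev}\,\frac{30}{x_1}\right)^{83/56}.
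\label{anywave}
\end{equation}
For $m=100\gev$ and $\beta={\cal C}=1$ one finds $x_1\simeq30$. It depends only logarithmically on these parameters.

For $s$-wave annihilation we can find the maximum itself. We make the usual approximation of dropping $Y_{eq}$ after freeze-out at $x_f$ and taking $Y(x_f)$ to be large. Then $Y_{th}(x)=Y_\infty/(1-x_f/x)$, where $Y_\infty$ is the thermal relic abundance. Define
\begin{equation}
q=\frac{x_f}{x},\qquad \omega=\frac{\sqrt\beta\,\bar Y_s(x_f)}{Y_\infty},\qquad
Y=-Y_\infty\frac{\psi'(q)}{\psi(q)} .
\end{equation}
Eq.~\eqref{boltz} becomes $\psi''=\omega^2q^{N-2}\psi$, with $\psi(1)=0$ and $N=139/28$. Its solutions are $\sqrt q\,I_{\pm1/N}(2\omega q^{N/2}/N)$, where $I_\nu$ is a modified Bessel function. Taking $q\to0$ gives the formula of Ref.~\cite{HKW} for our exponent,
\begin{equation}
\frac{Y}{Y_\infty}=F(\omega)=\lrf{\omega}{N}^{2/N}
\frac{\Gamma(1-1/N)}{\Gamma(1+1/N)}\,
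\frac{I_{-1/N}(2\omega/N)}{I_{1/N}(2\omega/N)} .
\end{equation}
For small $\omega$, $F\simeq1+\omega^2/59$. For $\omega\gtrsim6$, $F\simeq0.666\,\omega^{0.403}$.

The added abundance is $\sqrt\beta\,\bar Y_s(x_f)\,(F-1)/\omega$. Varying the cross-section varies $\omega$, and $(F-1)/\omega$ has a maximum of $0.069$ near $\omega=9.5$. Weaker interactions create fewer WIMPs, while stronger ones destroy more of them afterwards. We conclude that
\begin{equation}
\boxed{\;\frac{\Delta\Omega}{\Omega_{DM}}\le2.8\times10^{-3}\,\sqrt\beta\;{\cal C}
\left(\frac{m}{100\gev}\,\frac{23}{x_f}\right)^{83/56}\;}
\label{swave}
\end{equation}
for every tension. The cross-section enters only through $x_f$. For $m\ge100\gev$, any cross-section large enough to avoid thermal overproduction has $x_f\gtrsim23$. When $\theta\ll1$, the bound is reached to within about $20\%$ at $\eta\simeq\eta_*$ and $\omega\simeq9.5$.

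For a $100\gev$ WIMP with $\beta={\cal C}=1$, cusps therefore add at most $0.3\%$ of the observed density. The larger loop density of Ref.~\cite{CM} raises this to $1.2\%$. Increasing $c_\lambda$ by a further factor of $100$ raises it only to $4\%$.

The bound weakens as the mass increases. For strings to supply half of the dark matter, Eq.~\eqref{swave} with $x_f\simeq27$ requires
\begin{equation}
m\gtrsim4\tev\;\left(\sqrt\beta\,{\cal C}\right)^{-56/83}.
\label{mmin}
\end{equation}
Near this threshold one needs $\eta\simeq6\times10^{13}\gev$, or $G\mu\simeq3\times10^{-11}$, and about twice the thermal cross-section. There $\theta\simeq0.4$, so annihilation in the wake is beginning to matter. Eq.~\eqref{mmin} is thus a necessary condition, and the true threshold may be somewhat higher.

Finally, the ceiling in Eq.~\eqref{master2} gives a bound that involves neither $c_\lambda$ nor $\beta$. This covers, for example, a resonance that makes $\sigma_w$ much larger than $\sv$. Repeating the maximization for $k=0$, with $\Phi^{23/14}/\phi^4\le0.228$ (reached at $\phi\simeq1.95$), gives
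\begin{equation}
Q_0\le0.304\,A\,p_c^{2/7}\,\Gamma_g^{-13/14}\,M^{13/7}\,t^{-22/7}.
\end{equation}
The source in Eq.~\eqref{delta} is now $S=\epsilon Q_0/(msHx)$, and its upper bound falls as $x^{-30/7}$. Dropping the $\delta^2$ term gives $\delta\le\int_{x_f}^\infty dx\,S\,(1-x_f/x)^2$ for $s$-wave freeze-out, and hence
\begin{equation}
\frac{\Delta\Omega}{\Omega_{DM}}\le0.22\,\frac{g_\chi}{2}\,\frac{A}{0.18}\,p_c^{2/7}
\lrf{m}{100\gev}^{9/7}\lrf{23}{x_f}^{23/7}.
\end{equation}
With the simulated loop density, the wakes cannot supply most of the dark matter at $m=100\gev$ and $g_\chi=2$ even if our estimate of the jet energy loss is far too low.

\section{Conclusions\label{conclusion}}

We have computed how efficiently the cusps of ordinary gauge strings produce WIMPs. The dominant channel is thermal production in the shocked plasma behind each jet. In ideal hydrodynamics this flow is exactly a two-dimensional blast wave. Its yield is given by Eq.~\eqref{master1} and is limited by Eq.~\eqref{master2}. These formulas replace the free parameter $\epsilon_{cusp}$ with the WIMP annihilation cross-section and the energy loss rate of a jet. The more general Eq.~\eqref{general} applies to any thermal process in the wake of any sufficiently energetic particle.

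For a scaling network of large loops, the added relic density has a maximum over both the tension and the cross-section. For a typical weak-scale WIMP, this maximum is a small fraction of the observed density. Cusps then cannot account for the dark matter at any tension, and WIMP overproduction gives no useful limit on $\eta$. The mechanism can matter for masses of several TeV, or somewhat lower masses if there are many coannihilating states. The required tension, $G\mu\sim10^{-11}$, is well within the projected reach of LISA~\cite{LISA}.

Two steps rest on estimates: the value of $c_\lambda$, and the passage from the parton cascade to a fluid. A kinetic treatment of the latter would be most useful near the threshold of Eq.~\eqref{mmin}. Our relic density bounds concern cusp emission by strings of width $1/\eta$. They do not cover strings that emit much lighter quanta, emission from kinks, or networks that lose most of their energy to very small loops or directly to particles.

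\end{document}
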